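\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Average Distance Minimization over Spanning Trees\\ on Graphs of Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum average distance (MAD) tree problem, the input is a connected undirected graph, and the task is to find a spanning tree in which the sum of all pairwise distances is smallest.
The problem is NP-hard.
Dahlhaus, Dankelmann, Goddard and Swart [Discrete Applied Mathematics 2003] asked whether it can be solved in polynomial time on graphs of bounded clique-width.
We answer this question affirmatively and determine the order of the exponent.
On the negative side, we prove W[1]-hardness for treedepth, and hence for treewidth and clique-width, and we exclude running time $f(k)n^{o(k)}$ for these parameters under the Exponential Time Hypothesis.
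On the positive side, we find a MAD tree in $n^{O(k)}$ time on graphs of rank-width $k$, and hence on graphs of clique-width $k$.
The algorithm comes from viewing the problem as the maximization of a convex function over the polytope of subtree sizes.
An optimal extreme point is realized by a tree that uses only a few parents across every cut of small rank.
\end{abstract}

\section{Introduction}

This paper concerns the computational complexity of the minimum average distance (MAD for short) tree problem.
The problem goes back to Hu~\cite{Hu}, and it is also called the minimum routing cost spanning tree problem.
It models a network that must be operated as a tree while every pair of nodes exchanges the same amount of traffic.

Formally, the input is a connected unweighted graph $G=(V,E)$ with $n\ge 2$ vertices.
A \emph{MAD tree} of $G$ is a spanning tree $T$ that minimizes the \emph{Wiener index}
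\[
W(T):=\sum_{\{u,v\}\subseteq V}\mathrm{dist}_T(u,v).
\]
For example, in the $2\times3$ grid, a Hamiltonian path has Wiener index $35$, and the H-shaped spanning tree has Wiener index $29$.

Choose any root $r$, and let $s_T(v)$ be the number of vertices in the subtree of $T$ rooted at $v$.
The edge from $v$ to its parent lies on $s_T(v)(n-s_T(v))$ paths.
Therefore,
\begin{equation}\label{eq:wiener}
W(T)=\sum_{v\ne r}s_T(v)\bigl(n-s_T(v)\bigr)=nD(T)-L(T),
\end{equation}
where $D(T):=\sum_{v\neq r}s_T(v)$ is the sum of the depths of all vertices, and $L(T):=\sum_{v\ne r}s_T(v)^2$.
We call $L(T)$ the \emph{loss} of $T$, since it is the energy loss of an electrical distribution tree with unit demands and unit resistances~\cite{Ito}.

\subsection{Related work}

Johnson, Lenstra and Rinnooy Kan~\cite{JLR} showed that the MAD tree problem is NP-hard.
Wu, Lancia, Bafna, Chao, Ravi and Tang~\cite{Wu} designed a polynomial-time approximation scheme.
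Exact polynomial-time algorithms are known for several graph classes, including series-parallel graphs~\cite{EC} and interval graphs~\cite{DDR}.
Dahlhaus, Dankelmann, Goddard and Swart~\cite{DDGS} solved the problem on distance-hereditary graphs, which are the graphs of rank-width at most one.
They asked whether it is polynomial-time solvable on graphs of bounded clique-width.

The closest work to ours is by Breitkopf, Froese, Herrmann, Nichterlein and Richer~\cite{BFHNR}, who took this question as their starting point in 2026 and left it open.
They gave an algorithm with running time $2^{O(2^k)}n^{O(k)}$ for treewidth $k$.
They also proved fixed-parameter tractability for modular width, vertex integrity and maximum leaf number, and NP-hardness for split graphs.
Their results do not decide whether the problem is fixed-parameter tractable for treewidth, feedback edge number or cluster vertex deletion number.

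The notion of loss is taken from work on a different problem.
Ito, Kakimura, Kamiyama, Kobayashi and Okamoto~\cite{Ito} analyzed an approximation algorithm for minimizing the loss on grids.
They regarded subtree sizes as a point of a polytope, maximized the sum of squares over that polytope, and exploited the rigid form of its extreme points.
Their hardness proofs encode a combinatorial problem in the equality case of a quadratic inequality for the loads on a few edges.
Since the loss appears in~\eqref{eq:wiener} with a negative sign, convex maximization, which is a tool of analysis for them, is for us the problem itself.

\subsection{Our contributions}

We settle the question of Dahlhaus et al.~\cite{DDGS} with matching lower and upper bounds; see Table~\ref{tab}.

The lower bounds come from three reductions.
The first shows W[1]-hardness for treedepth and for cluster vertex deletion number.
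Under the Exponential Time Hypothesis (ETH), it also excludes running time $f(k)n^{o(k)}$ for treedepth, treewidth, clique-width and rank-width.
The second shows W[1]-hardness for feedback edge number.
The third shows NP-hardness for linear mim-width at most three.
Thus, unless $\mathrm{P}=\mathrm{NP}$, our algorithm does not extend to the larger classes of bounded mim-width.

The upper bound is our main result (Theorem~\ref{thm:alg}).
We find a MAD tree in $n^{O(k)}$ time on graphs of rank-width $k$.
The same bound follows for clique-width $k$, with no decomposition given in the input.
It also follows for treewidth $k$, where it removes the doubly exponential factor of~\cite{BFHNR}.

\begin{table}[t]
\centering
\caption{The MAD tree problem with parameter $k$. ``Tight'' means that ETH excludes time $f(k)n^{o(k)}$.}
\label{tab}
\begin{tabular}{lll}
\hline
Parameter & Status in~\cite{BFHNR} & This paper\\
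\hline
clique-width, rank-width & open & $n^{O(k)}$, W[1]-hard, tight\\
treewidth, treedepth & $2^{O(2^k)}n^{O(k)}$ & $n^{O(k)}$, W[1]-hard, tight\\
cluster vertex deletion number & open & $n^{O(k)}$, W[1]-hard\\
feedback edge number & XP & $n^{O(k)}$, W[1]-hard\\
linear mim-width & -- & NP-hard for $k\le3$\\
\hline
\end{tabular}
\end{table}

Let us outline the algorithm.
A cut of small rank may contain a great many edges, so an arbitrary spanning tree can carry too many subtree sizes across it for a dynamic program to record.
However, by~\eqref{eq:wiener}, the size vector of a MAD tree maximizes a strictly convex function over the polytope of all size vectors.
If the root is a centroid, this extreme point is exposed by a linear function with non-negative coefficients.
It is then realized by a tree in which every vertex takes its first neighbor, in one common order, as its parent (Lemma~\ref{lem:extreme}).
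Distinct parents across a cut produce a triangular submatrix of the adjacency matrix, so their number is at most the rank of the cut (Lemma~\ref{lem:rank}).
Hence it is enough to record $O(k)$ numbers per cut.

\section{Hardness for Graphs of Small Width}\label{sec:hard}

This section treats the decision version, which asks whether some spanning tree has Wiener index at most a given number.
Section~\ref{sec:alg} does not depend on the reductions.

The \emph{treedepth} $\mathrm{td}$ is $1$ for a single vertex, the maximum over the components for a disconnected graph, and $1+\min_v\mathrm{td}(G-v)$ otherwise.
The \emph{cluster vertex deletion number} is the least number of vertices whose removal leaves a disjoint union of cliques.
The \emph{feedback edge number} is the least number of edges whose removal leaves a forest.
Treewidth $\mathrm{tw}$, pathwidth $\mathrm{pw}$, clique-width $\mathrm{cw}$ and rank-width $\mathrm{rw}$ satisfy the following known inequalities~\cite{FRRS,Oum,OS}:
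\begin{equation}\label{eq:widths}
\mathrm{rw}\le\mathrm{cw}\le\mathrm{pw}+2\le\mathrm{td}+1,\qquad
\mathrm{rw}\le\mathrm{tw}+1\le\mathrm{td}.
\end{equation}

We use two lemmas.
A spanning tree rooted at $r$ is a \emph{shortest-path tree} if the depth of every vertex equals its distance from $r$ in the graph.
The first lemma reduces loss maximization over such trees to our problem.

\begin{lemma}\label{lem:spt}
Let $G_0$ be a connected graph with $n_0$ vertices and root $r$.
Let $G$ be obtained by attaching $n_0^3$ leaves to $r$, and let $n=n_0+n_0^3$.
Then a MAD tree of $G$ has Wiener index
\[
n\sum_{v\in V(G)}\mathrm{dist}_G(r,v)-n_0^3-\max\{L(T)\mid T\text{ is a shortest-path tree of }G_0\}.
\]
\end{lemma}
\begin{proof}
A spanning tree of $G$ consists of a spanning tree $T$ of $G_0$ and the new leaves.
By~\eqref{eq:wiener}, its Wiener index is $n(D(T)+n_0^3)-n_0^3-L(T)$.
Since $D(T)$ is an integer and $0\le L(T)\le n_0^3<n$, an optimal $T$ minimizes $D(T)$.
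The minimizers of $D(T)$ are exactly the shortest-path trees.
\end{proof}

The second lemma expresses \textsc{Clique} as a quadratic problem.
In \textsc{Clique}, we ask whether a graph $H$ on the vertices $1,\dots,N$ has a clique of size $\kappa$.
This problem is W[1]-hard with parameter $\kappa$, and under ETH it has no $f(\kappa)N^{o(\kappa)}$-time algorithm for any computable $f$~\cite{CHKX,Cygan}.
We may assume that $3\le\kappa\le N$ and, after adding a universal vertex if necessary, that $\kappa$ is odd.

Let $K:=\kappa+1$, which is even and at least $4$.
Give vertex $u$ of $H$ the label $a_u:=2Nu^2+u$, and let $M:=a_N$.
The labels form a Sidon set.
Such labels are a standard device in parameterized reductions; see~\cite{FGHS,KKW} for related hardness results on norm maximization.

A \emph{pair} will mean a pair $(i,j)$ of integers with $0\le i<j\le\kappa$.
Let $S_{0j}:=\{a_1,\dots,a_N\}$.
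For $i\ge1$, let $S_{ij}$ be the set of all $a_v-a_u$ such that $u$ and $v$ are adjacent in $H$.
For an integer $t$, define
\[
g_{ij}(t):=\begin{cases}Kt^2&\text{if }t\in S_{ij},\\ Kt^2+2&\text{otherwise.}\end{cases}
\]
All values of $g_{ij}$ are even, and
\begin{equation}\label{eq:convex}
g_{ij}(t+1)-2g_{ij}(t)+g_{ij}(t-1)\ge 2K-4>0.
\end{equation}
Let $X$ be the set of integer vectors $x=(x_{ij})$, indexed by the pairs, with $|x_{ij}|\le M$.
For $x\in X$, put
\[
b_j(x):=\sum_{i<j}x_{ij}-\sum_{l>j}x_{jl}\quad(0\le j\le\kappa),
\qquad
\Psi(x):=\sum_{j=0}^{\kappa}b_j(x)^2-\sum_{i<j}g_{ij}(x_{ij}).
\]
Observe that $\sum_j b_j(x)=0$ and that $\Psi(x)$ is an integer.

\begin{lemma}\label{lem:psi}
We have $\max_{x\in X}\Psi(x)\le0$, with equality if and only if $H$ has a clique of size $\kappa$.
\end{lemma}
\begin{proof}
Write $b_j=b_j(x)$.
By definition, $\sum_{i<j}x_{ij}(b_j-b_i)=\sum_jb_j^2$.
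Since $\sum_jb_j=0$, we also have $\sum_{i<j}(b_j-b_i)^2=K\sum_jb_j^2$.
Expanding the squares gives
\[
\frac1K\sum_{i<j}(Kx_{ij}-b_j+b_i)^2=K\sum_{i<j}x_{ij}^2-\sum_jb_j^2.
\]
Hence $\Psi(x)\le0$, with equality if and only if
\begin{equation}\label{eq:equality}
x_{ij}\in S_{ij}\quad\text{and}\quad Kx_{ij}=b_j-b_i\qquad\text{for every pair }(i,j).
\end{equation}

Assume that $u_1,\dots,u_\kappa$ form a clique.
Put $z_0=0$, $z_j=a_{u_j}$ for $j\ge1$, and $x_{ij}=z_j-z_i$.
Then $x\in X$ and $b_j=Kz_j-\sum_iz_i$, so~\eqref{eq:equality} holds.

Conversely, assume~\eqref{eq:equality}, and write $x_{0j}=a_{u_j}$.
For $1\le i<j$, we have $x_{ij}=x_{0j}-x_{0i}$.
Thus $a_{u_j}-a_{u_i}=a_v-a_u$ for some adjacent vertices $u$ and $v$.
Reducing modulo $2N$ gives $u_j-u_i=v-u\ne0$, because both differences lie strictly between $-N$ and $N$.
It follows that $u_j^2-u_i^2=v^2-u^2$, and so $u_j+u_i=v+u$.
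Therefore $(u_i,u_j)=(u,v)$, and $u_1,\dots,u_\kappa$ form a clique.
\end{proof}

In the proofs below, a \emph{constant} is an integer that does not depend on the spanning tree and can be computed from the instance in polynomial time.
We begin with graphs of small treedepth.

\begin{theorem}\label{thm:td}
The MAD tree problem is W[1]-hard when the parameter $k$ is the treedepth, the treewidth, the clique-width or the rank-width.
Under ETH, for each of these parameters, it has no $f(k)n^{o(k)}$-time algorithm for any computable $f$.
It is also W[1]-hard when parameterized by the cluster vertex deletion number.
\end{theorem}
\begin{proof}
We build a graph $G_0$ from $(H,\kappa)$.
It has a root $r$ adjacent to \emph{hubs} $h_0,\dots,h_\kappa$.
Let $\lambda:=KM$.
For each pair $(i,j)$, add the following vertices.
\begin{itemize}
\item A \emph{collector} $c_{ij}$, adjacent to $h_j$, with $\lambda$ leaves attached.
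\item For each $t\in\{1,\dots,2M\}$, a \emph{port} $p_{ij}^t$, adjacent to $h_i$, with $w_{ij}^t$ leaves attached, where
\[
w_{ij}^t:=\lambda+t-1+\tfrac12\bigl(g_{ij}(t-M)-g_{ij}(t-M-1)\bigr).
\]
\item For each $t\in\{1,\dots,2M\}$, a \emph{switch} $y_{ij}^t$, adjacent to $c_{ij}$ and $p_{ij}^t$.
\end{itemize}
The difference in parentheses is even and at least $K(1-2M)-2\ge-2\lambda$.
Thus $w_{ij}^t$ is a non-negative integer, and it increases with $t$ by~\eqref{eq:convex}.

The only freedom in a shortest-path tree is that each switch hangs from either its collector or its port.
Let $Y_{ij}$ be the set of $t$ such that $y_{ij}^t$ hangs from $c_{ij}$, and define $x\in X$ by $|Y_{ij}|=M+x_{ij}$.
The subtree size of $h_j$ is a constant plus $b_j(x)$.
To finish the construction, attach leaves to the hubs so that all these constants equal their maximum $C$.
The size of $G_0$ is bounded by a fixed polynomial in $N$.

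We compute the loss of a shortest-path tree.
Leaves and switches contribute $1$ each.
The hubs contribute
\[
\sum_j\bigl(C+b_j(x)\bigr)^2=KC^2+\sum_jb_j(x)^2.
\]
Fix a pair $(i,j)$, and let $q=|Y_{ij}|$.
The collector contributes $(\lambda+1+q)^2=(\lambda+1)^2+\sum_{t=1}^q(2\lambda+2t+1)$.
The ports contribute $\sum_{t=1}^{2M}(w_{ij}^t+2)^2-\sum_{t\in Y_{ij}}(2w_{ij}^t+3)$.
Apart from a constant, the sum of these two contributions is
\[
\sum_{t=1}^q(2\lambda+2t+1)-\sum_{t\in Y_{ij}}(2w_{ij}^t+3)
\le-\sum_{t=1}^q2(w_{ij}^t-\lambda-t+1)
=g_{ij}(-M)-g_{ij}(x_{ij}),
\]
and equality holds for $Y_{ij}=\{1,\dots,q\}$.
Every $x\in X$ arises from such a choice of sets.
Therefore, the maximum loss of a shortest-path tree is a constant plus $\max_{x\in X}\Psi(x)$.
By Lemmas~\ref{lem:spt} and~\ref{lem:psi}, we obtain in polynomial time a graph $G$ and a number $W_0$ such that $G$ has a spanning tree of Wiener index at most $W_0$ if and only if $H$ has a clique of size $\kappa$.

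After the hubs are deleted from $G$, every component contains at most one collector.
Deleting the collectors as well leaves stars and isolated vertices.
Hence $\mathrm{td}(G)\le K+3$, and the first two assertions follow from~\eqref{eq:widths}.

For the last assertion, add edges to $G_0$ so that every port forms a clique with its switch and its leaves.
Each new edge joins two vertices at distance three from $r$.
Thus the shortest-path trees do not change, and the reduction remains correct.
Deleting $r$, the $K$ hubs and the $\binom K2$ collectors now leaves a disjoint union of cliques.
\end{proof}

The graphs above have many independent cycles.
The next reduction encodes each function $g_{ij}$ by a single path.

\begin{theorem}\label{thm:fes}
The MAD tree problem is W[1]-hard when parameterized by the feedback edge number.
\end{theorem}
\begin{proof}
We again start from $(H,\kappa)$.
For each pair $(i,j)$ and each integer $t$ with $|t|<M$, let
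\[
\ell_{ij}(t):=\tfrac12\bigl(g_{ij}(t+1)-2g_{ij}(t)+g_{ij}(t-1)\bigr).
\]
This is a positive integer by~\eqref{eq:convex}.
On the integers $z\in[-M,M]$, the function $g_{ij}(z)-\sum_{|t|<M}\ell_{ij}(t)|z-t|$ has vanishing second differences.
So it is affine, with an integer slope $\mu_{ij}$.
Define
\begin{gather*}
\ell^*:=\max_{i<j}\Bigl(|\mu_{ij}|+\sum_{|t|<M}\ell_{ij}(t)\Bigr),\qquad C:=\kappa M+1,\qquad Z:=KC,\\
B:=Z\ell^*+(K+1)Z^2,\qquad \Lambda:=4M^2K^2(2B+\ell^*).
\end{gather*}
Put $\ell_{ij}(-M):=B+\max\{\mu_{ij},0\}$ and $\ell_{ij}(M):=B+\max\{-\mu_{ij},0\}$.
Then
\begin{equation}\label{eq:kinks}
\sum_{t=-M}^M\ell_{ij}(t)|z-t|=g_{ij}(z)+\text{constant}\qquad(z=-M,\dots,M).
\end{equation}

We first construct a \emph{skeleton}.
Join a root $r$ to each of the hubs $h_0,\dots,h_\kappa$ by a path of $\Lambda$ edges, called a \emph{spoke}.
For each pair $(i,j)$, add a path from $h_j$ to $h_i$, called a \emph{link}.
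The link consists of consecutive \emph{segments} numbered $-M,\dots,M$, starting at $h_j$, and segment $t$ has $\ell_{ij}(t)$ edges.
All these paths are internally disjoint.
A link has at most $2B+\ell^*$ edges, so the number $\sigma$ of skeleton vertices is at most $(K+1)\Lambda$.

Call a vertex \emph{heavy} if it is a hub or a common end of two consecutive segments of a link.
There are $K+2M\binom K2=Z$ heavy vertices.
For a spanning tree $T$ of the skeleton, let $m_e$ be the number of heavy vertices that its edge $e$ separates from $r$, and define
\begin{equation}\label{eq:Q}
Q(T):=\sum_{e\in E(T)}m_e(\Lambda-m_e)=\Lambda\sum_{v\text{ heavy}}\mathrm{dist}_T(r,v)-\sum_{e\in E(T)}m_e^2.
\end{equation}

We claim that a minimizer of $Q$ contains all the spokes.
Let $T$ be a spanning tree that contains them, and let $T'$ be one that does not.
In $T$, the hubs have depth $\Lambda$, and the other heavy vertices have depth at most $\Lambda+B+\ell^*$.
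In $T'$, the hubs have depth at least $\Lambda$, and the other heavy vertices have depth at least $\Lambda+B$.
Moreover, a hub with an incomplete spoke is reached in $T'$ through another spoke and at least one whole link, so its depth is at least $\Lambda+2B$.
By~\eqref{eq:Q},
\[
Q(T')-Q(T)\ge\Lambda(2B-Z\ell^*)-\sigma Z^2\ge\Lambda B>0,
\]
which proves the claim.

A spanning tree $T$ that contains all spokes omits exactly one edge from each link.
Let $x_{ij}$ be the number of the segment containing the omitted edge of link $(i,j)$.
Every $x\in X$ arises in this way.
The link gives $M+x_{ij}$ heavy descendants to $h_j$ and $M-x_{ij}$ to $h_i$.
Hence $m_e=C+b_j(x)$ on the spoke of $h_j$, and $m_e=|x_{ij}-t|$ on segment $t$ of link $(i,j)$.
Using~\eqref{eq:kinks} and $\sum_jb_j(x)=0$, we get a constant $Q_0$ such that
\[
Q(T)=Q_0-\Lambda\Psi(x)-\sum_{i<j}\sum_{t=-M}^M\ell_{ij}(t)(x_{ij}-t)^2.
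\]
The double sum is non-negative and at most $\binom K2(2B+\ell^*)\cdot4M^2<\Lambda$.
By Lemma~\ref{lem:psi}, $\min_TQ(T)\le Q_0$ holds if and only if $H$ has a clique of size $\kappa$.

Finally, let $U:=\sigma^2(\Lambda+1)$.
Form $G$ by attaching $U$ leaves to every heavy vertex and $(\Lambda-Z)U$ leaves to $r$.
A spanning tree of $G$ consists of these $\Lambda U$ leaves and a spanning tree $T$ of the skeleton.
The distances between the attached leaves sum to $\Lambda U(\Lambda U-1)+U^2Q(T)$.
There are at most $\sigma(\Lambda U+\sigma)$ other pairs of vertices, each at distance at most $\sigma$, so together they contribute less than $U^2$.
Thus the Wiener index is smaller than $\Lambda U(\Lambda U-1)+U^2(Q_0+1)$ if and only if $Q(T)\le Q_0$.
The graph $G$ has size polynomial in $N$, and its feedback edge number is $\binom K2$.
\end{proof}

Our last reduction concerns a more general width measure.
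A graph has \emph{linear mim-width} at most $k$ if its vertices can be ordered so that, for every prefix $A$, the bipartite graph of the edges between $A$ and its complement has no induced matching with more than $k$ edges.

\begin{theorem}\label{thm:mim}
The MAD tree problem is NP-hard on graphs of linear mim-width at most three.
\end{theorem}
\begin{proof}
As in~\cite{JLR}, we use the NP-complete problem \textsc{Exact Cover by 3-Sets}~\cite{GJ}.
Given three-element sets $A_1,\dots,A_q$ whose union has $m$ elements, it asks whether some of the sets partition the union.

Let $\lambda:=20q^2$ and $C_j:=(q+1-j)\lambda^2$.
The graph $G_0$ has a root $r$ adjacent to hubs $h_1,\dots,h_q$, and a vertex $y_e$ for every element $e$.
Attach $C_j-3(j+1)\lambda-1\ge0$ leaves to $h_j$.
Whenever $e\in A_j$, add a path $P_{e,j}$ with $\lambda$ vertices.
Its first vertex is adjacent to all of $h_j,h_{j+1},\dots,h_q$.
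Its last vertex is adjacent to $y_e$ and has $j\lambda$ leaves attached.

Consider a shortest-path tree $T$ of maximum loss.
The paths, their leaves and the element vertices comprise at most $3q(q+1)\lambda+3q\le9q^2\lambda<\lambda^2/2$ vertices.
Hence $|s_T(h_j)-C_j|<\lambda^2/2$, and so $s_T(h_j)>s_T(h_l)$ for $j<l$.
Suppose that the first vertex of $P_{e,j}$ hangs from $h_l$ with $l>j$, and let $a$ be its subtree size.
Moving it to $h_j$ would increase the loss by $2a(s_T(h_j)-s_T(h_l)+a)>0$.
Thus every $P_{e,j}$ hangs from $h_j$.

It remains for each $y_e$ to choose one of the paths $P_{e,j}$.
Let $d_j\in\{0,1,2,3\}$ be the number of elements that choose index $j$, so that $\sum_jd_j=m$.
The hub $h_j$ contributes $(C_j+d_j)^2$ to the loss.
Choosing $P_{e,j}$ increases the contribution of that path by
\[
\sum_{t=1}^{\lambda}\bigl(2(j\lambda+t)+1\bigr)=2j\lambda^2+\lambda^2+2\lambda.
\]
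Since $2C_j+2j\lambda^2$ does not depend on $j$, the loss is a constant plus $\sum_jd_j^2$.
We have $\sum_jd_j^2\le3m$, with equality exactly when every $d_j$ is $0$ or $3$.
This can be achieved if and only if an exact cover exists.
Lemma~\ref{lem:spt} now yields an equivalent instance $G$ of the MAD tree problem.

Order the vertices of $G$ as follows.
Start with $r$.
For each element $e$ in turn, list $y_e$ and then its paths, each from the last vertex to the first.
End with the hubs.
Insert the leaves attached to any vertex directly after that vertex.

Fix a prefix $A$ and an induced matching across the corresponding cut.
The root and the first vertices of the paths precede all hubs, and their neighborhoods among the hubs are nested.
So at most one matching edge joins such a vertex to a hub.
Every other edge across the cut is incident with the last non-leaf vertex of $A$ or with the last element vertex of $A$, where ``leaf'' refers to the attached leaves.
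The matching therefore has at most three edges.
\end{proof}

\section{Exact Algorithm}\label{sec:alg}

We now turn to the positive answer to the question of Dahlhaus et al.~\cite{DDGS}.
For $A\subseteq V$, let $\rho(A)$ be the rank over $\mathrm{GF}(2)$ of the submatrix of the adjacency matrix with rows $A$ and columns $V\setminus A$.
Note that $\rho(A)=\rho(V\setminus A)$.
A \emph{rank decomposition} is a rooted binary tree whose leaves are the vertices of $G$.
Its \emph{width} is the maximum of $\rho(V_t)$ over its nodes $t$, where $V_t$ is the set of leaves below $t$.
The \emph{rank-width} of $G$ is the least width of a rank decomposition.

\begin{theorem}\label{thm:alg}
Given a connected graph with $n\ge2$ vertices and rank-width $k$, a MAD tree can be found in $n^{O(k)}$ time.
\end{theorem}

We record the consequences before the proof.
A disjoint union of cliques and a forest both have rank-width at most one, and deleting a vertex or an edge changes the rank of any cut by at most one.
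Together with~\eqref{eq:widths}, this gives the following corollary.

\begin{corollary}
A MAD tree can be found in $n^{O(k)}$ time on graphs whose clique-width, treewidth, treedepth, cluster vertex deletion number or feedback edge number is at most $k$, where $k\ge1$.
In particular, the problem is polynomial-time solvable on every graph class of bounded clique-width.
\end{corollary}

\subsection{Structure of optimal extreme points}

For a root $r$, regard $s_T=(s_T(v))_{v\ne r}$ as a vector, and let $P_r$ be the convex hull of these vectors over all spanning trees $T$ of $G$.
A convex function on a polytope attains its maximum at an extreme point.
Thus, by~\eqref{eq:wiener}, the minimum Wiener index is the negative of the optimal value of
\begin{equation}\label{eq:program}
\max\ \sum_{v\ne r}\bigl(s(v)^2-n\,s(v)\bigr)\qquad\text{s.t.}\quad s\in P_r.
\end{equation}
We describe an optimal extreme point of~\eqref{eq:program} by linearizing the objective.
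Linearization followed by a shortest-path computation is classical for flows with concave costs; see Yaged~\cite{Yaged}.
What matters here is that the costs lie on vertices, so that all vertices rank their possible parents in the same way.

A spanning tree rooted at $r$ is a \emph{first-neighbor tree} if there is a linear order on $V$ such that the parent of each $v\ne r$ is the first of its neighbors in $G$.

\begin{lemma}\label{lem:linear}
For every root $r$ and every non-negative vector $c=(c(v))_{v\neq r}$, there is a first-neighbor tree $T$ rooted at $r$ such that $s_T$ minimizes $c\cdot s$ over $P_r$.
\end{lemma}
\begin{proof}
Define the weight of a path starting at $r$ as the sum of $c(v)$ over its vertices $v\ne r$.
Let $d(u)$ be the least weight of a path from $r$ to $u$ in $G$.
In a spanning tree $T$, the vertex $v$ lies on exactly $s_T(v)$ paths starting at $r$.
Hence $c\cdot s_T$ is the total weight of the paths of $T$ starting at $r$, and so $c\cdot s_T\ge\sum_ud(u)$.

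Order $V$ as Dijkstra's algorithm scans it from $r$.
Since $c\ge0$, the value $d$ is non-decreasing in this order, and every $v\ne r$ has an earlier neighbor.
Let $\pi(v)$ be the first neighbor of $v$.
Since $\pi(v)$ precedes $v$, the edges $\{v,\pi(v)\}$ form a first-neighbor tree $T$ rooted at $r$.
Furthermore,
\[
d(v)=c(v)+\min\{d(u)\mid\{u,v\}\in E\}=c(v)+d(\pi(v))\qquad(v\ne r).
\]
By induction along the order, the path of $T$ from $r$ to $v$ has weight $d(v)$.
Thus $c\cdot s_T=\sum_ud(u)$.
\end{proof}

Choosing a centroid as the root makes this lemma applicable to~\eqref{eq:program}.

\begin{lemma}\label{lem:extreme}
For some root $r$, there is a MAD tree of $G$ that is a first-neighbor tree rooted at $r$.
\end{lemma}
\begin{proof}
Let $T^*$ be a MAD tree.
Let $r$ be a centroid of $T^*$, that is, a vertex such that every component of $T^*-r$ has at most $n/2$ vertices.
Write $s^*=s_{T^*}$ and $c(v):=n-2s^*(v)$ for $v\ne r$.
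Then $c\ge0$.
By~\eqref{eq:wiener}, every spanning tree $T$ rooted at $r$ satisfies
\begin{equation}\label{eq:tangent}
W(T)-W(T^*)=c\cdot(s_T-s^*)-\sum_{v\ne r}\bigl(s_T(v)-s^*(v)\bigr)^2.
\end{equation}
The left-hand side is non-negative, so $c\cdot s_T>c\cdot s^*$ whenever $s_T\ne s^*$.
In other words, $s^*$ is the unique minimizer of $c\cdot s$ over $P_r$.
Lemma~\ref{lem:linear} gives a first-neighbor tree $T$ with $s_T=s^*$, and then $W(T)=W(T^*)$ by~\eqref{eq:tangent}.
\end{proof}

A first-neighbor tree may have many edges across a cut of small rank, but these edges lead to few parents.

\begin{lemma}\label{lem:rank}
Let $T$ be a first-neighbor tree, and let $A\subseteq V$.
Then at most $\rho(A)$ vertices outside $A$ have a child in $A$.
\end{lemma}
\begin{proof}
List these vertices as $p_1,\dots,p_q$ in the order that defines $T$, and choose a child $u_i\in A$ of each $p_i$.
The vertices $u_i$ are distinct.
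Since $p_i$ is the first neighbor of $u_i$, the vertex $u_i$ is adjacent to $p_i$ and to none of $p_1,\dots,p_{i-1}$.
The submatrix of the adjacency matrix with rows $u_1,\dots,u_q$ and columns $p_1,\dots,p_q$ is therefore triangular, with ones on the diagonal.
Hence $q\le\rho(A)$.
\end{proof}

\subsection{Dynamic programming over a rank decomposition}

Fix a root $r$, and let $\mathbf e_v\in\mathbb Z^V$ be the unit vector of $v$.
An \emph{option} of a vertex $v\ne r$ consists of a neighbor $p_v$ of $v$ and an integer $\sigma_v\in\{1,\dots,n-1\}$.
They are meant to be the parent and the subtree size of $v$.
The \emph{cost} of this option is $\sigma_v(n-\sigma_v)$, and its \emph{vector} is
\[
\sigma_v\,\mathbf e_{p_v}-(\sigma_v-1)\,\mathbf e_v.
\]
The root has a single option, with cost $0$ and vector $-(n-1)\mathbf e_r$.

A spanning tree $T$ rooted at $r$ determines one option for each vertex, through its parents and subtree sizes.
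By~\eqref{eq:wiener}, their total cost is $W(T)$.
The next lemma shows that one vector equation characterizes these choices, so connectivity need not be tracked separately.

\begin{lemma}\label{lem:zero}
A choice of one option for each vertex is determined by a spanning tree rooted at $r$ if and only if the chosen vectors sum to zero.
\end{lemma}
\begin{proof}
Put $\sigma_r:=n$.
The vectors sum to zero if and only if
\begin{equation}\label{eq:balance}
\sigma_v=1+\sum_{u\neq r:\ p_u=v}\sigma_u\qquad\text{for all }v\in V.
\end{equation}
The subtree sizes of a spanning tree satisfy~\eqref{eq:balance}.
Conversely,~\eqref{eq:balance} implies $\sigma_{p_v}>\sigma_v$ for every $v\neq r$.
Thus following the map $v\mapsto p_v$ never repeats a vertex, and it must end at $r$.
The edges $\{v,p_v\}$ therefore form a spanning tree $T$ in which $p_v$ is the parent of $v$.
Induction from the leaves using~\eqref{eq:balance} gives $\sigma_v=s_T(v)$.
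\end{proof}

For $A\subseteq V$, let $\delta_T(A)$ be the sum of the vectors of the options that $T$ determines for the vertices in $A$.
For an integer $w\ge1$, let $\mathcal F_w$ be the set of vectors in $\{-(n-1),\dots,n-1\}^V$ with at most $2w$ non-zero entries.
Each member is a sum of $2w$ vectors of the form $a\,\mathbf e_v$ with $|a|<n$, so $|\mathcal F_w|\le(2n^2)^{2w}$.

\begin{lemma}\label{lem:sparse}
If $T$ is a first-neighbor tree rooted at $r$ and $\rho(A)\le w$, then $\delta_T(A)\in\mathcal F_w$.
\end{lemma}
\begin{proof}
For $v\notin A$, the entry of $\delta_T(A)$ at $v$ is the sum of $s_T(u)$ over the children $u\in A$ of $v$.
This entry lies between $0$ and $n-1$.
By Lemma~\ref{lem:rank}, it is non-zero for at most $w$ vertices $v\notin A$.
Lemma~\ref{lem:zero} gives $\delta_T(A)=-\delta_T(V\setminus A)$.
Applying the same argument to $V\setminus A$ bounds the entries at the vertices of $A$.
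\end{proof}

It is now enough to search over the choices whose partial sums stay in $\mathcal F_w$.
Like the treewidth algorithm of Breitkopf et al.~\cite{BFHNR}, our table records the subtree sizes that cross a boundary.

\begin{lemma}\label{lem:dp}
Given a rank decomposition of $G$ of width $w$, a MAD tree can be found in $(2n^2)^{4w}n^{O(1)}$ time.
\end{lemma}
\begin{proof}
For each choice of the root $r\in V$, we compute a value $\tau_t(z)$ for every node $t$ of the decomposition and every $z\in\mathcal F_w$.
If $t$ is the leaf $v$, then $\tau_t(z)$ is the least cost of an option of $v$ with vector $z$, or $\infty$ if there is none.
If $t$ has children $t'$ and $t''$, then
\[
\tau_t(z):=\min\{\tau_{t'}(z')+\tau_{t''}(z'')\mid z',z''\in\mathcal F_w,\ z'+z''=z\}.
\]
Enumerating all pairs $(z',z'')$ at every node and for every $r$ takes $|\mathcal F_w|^2n^{O(1)}$ time in total.
Let $t_0$ be the top node of the decomposition, so that $V_{t_0}=V$.

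By induction, every finite value $\tau_t(z)$ is the total cost of a choice of options for $V_t$ whose vectors sum to $z$.
Such a choice can be recovered by storing the minimizers.
By Lemma~\ref{lem:zero}, every finite value $\tau_{t_0}(0)$ is thus the Wiener index of a spanning tree that we can output.

Now take the root $r$ and the MAD tree $T$ given by Lemma~\ref{lem:extreme}.
Lemma~\ref{lem:sparse} shows that $\delta_T(V_t)\in\mathcal F_w$ for every node $t$.
At an internal node, we have $\delta_T(V_t)=\delta_T(V_{t'})+\delta_T(V_{t''})$.
By induction, $\tau_t(\delta_T(V_t))$ is at most the total cost of the options that $T$ determines on $V_t$.
In particular, $\tau_{t_0}(0)\le W(T)$ for this root.
The best tree found over all roots is therefore a MAD tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Given $G$ and an integer $j\ge1$, the algorithm of Oum and Seymour~\cite{OS} (see also~\cite{Oum}) runs in $2^{O(j)}n^{O(1)}$ time.
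It either returns a rank decomposition of width at most $3j+1$, or correctly reports that the rank-width exceeds $j$.
Running it for $j=1,2,\dots$ until it succeeds gives a decomposition of width at most $3k+1$.
Lemma~\ref{lem:dp} then finds a MAD tree in $n^{O(k)}$ time.
\end{proof}

\section{Concluding Remark}

Theorems~\ref{thm:td} and~\ref{thm:alg} show that, under ETH, the best possible exponent of $n$ grows linearly with the clique-width.
We do not know the complexity of the problem on graphs of mim-width one or two.
These classes contain the interval graphs, where the problem is tractable~\cite{DDR}, and Theorem~\ref{thm:mim} does not apply to them.

\end{document}
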